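\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Excision and biprojectivity for $\cA(X)$]{Excision and
biprojectivity for algebras\\ of approximable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every Banach space $E$, the algebra of approximable
operators on $E\oplus C_p$, where $C_p$ is Johnson's space, is H-unital.
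It therefore satisfies excision in cyclic homology and in algebraic
$K$-theory. This settles a question of Willis. We also answer in the
negative his question whether flatness of the algebra of approximable
operators implies the approximation property. Finally, for
$2<p<\infty$, we construct an infinite-dimensional subspace of $\ell_p$
whose algebra of approximable operators is biprojective, and we show
that every Banach space is complemented in a space carrying such an
algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cA$ be an algebra over a field $\bK$, and let $\cA^+=\bK\oplus\cA$
be its unitization. Then $\cA$ is called \emph{H-unital} if the complex
of algebraic tensor powers
\[
0\longleftarrow\cA\longleftarrow\cA\otimes\cA\longleftarrow
\cA\otimes\cA\otimes\cA\longleftarrow\cdots,
\]
with differential
\[
a_0\otimes\cdots\otimes a_n\mapsto\sum\nolimits_{i=0}^{n-1}(-1)^i\,
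a_0\otimes\cdots\otimes a_ia_{i+1}\otimes\cdots\otimes a_n,
\]
is exact. It is called \emph{right flat} if it is a flat right
$\cA^+$-module, and \emph{right universally flat} if it is a flat right
module over every unital ring which contains it as a right ideal.

H-unitality is equivalent to excision in cyclic homology \cite{W1} and,
when $\bK=\mathbb Q$, to excision in algebraic $K$-theory \cite{SW}.
Every Banach algebra with a bounded approximate identity is H-unital and
universally flat \cite{W1,W2}.

A related notion takes the norm into account. A Banach algebra $\cA$ is
\emph{biprojective} if the product map $\pi:\cA\pt\cA\to\cA$ has a right
inverse which is a bounded $\cA$-bimodule morphism. Standard examples
are $c_0$, $\ell_1$, the group algebra of a compact group, and the
algebra of nuclear operators on a Banach space with the approximation
property \cite{H}.

Our subject is the algebra $\cA(X)$ of \emph{approximable operators} on
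a Banach space $X$, that is, of norm limits of finite-rank operators. We
want to know which of the above properties $\cA(X)$ can have when $X$
fails the approximation property.

The algebraic side of this problem was studied by Willis \cite{Wi}. He
paid particular attention to the spaces $E\oplus C_p$, where $E$ is
arbitrary and $C_p$ is the space introduced by Johnson in \cite{J}. The
algebras $\cA(E\oplus C_p)$ have a strong factorization property,
although in general they have no bounded approximate identity on either
side. In the closing section of \cite{Wi}, Willis singles out the
question whether $\cA(E\oplus C_1)$ is H-unital. He also asks
\cite[Question~3]{Wi} whether $X$ must have the approximation property
when $\cA(X)$ is right flat or right universally flat.

On the topological side, Selivanov \cite{S1} proved that a semisimple
biprojective Banach algebra with the approximation property is built
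from algebras of nuclear operators associated with dual pairs. Aristov
\cite{A} extended the theory to algebras with a radical, again relying
on approximation hypotheses. If $X$ has the approximation property, then
$\cA(X)$ is biprojective only when $X$ is finite-dimensional. To our
knowledge, it has not been decided whether this holds for every $X$.

We answer all three questions. The algebra $\cA(E\oplus C_p)$ is H-unital
for every $E$ and every $p$. There is a space $X$ without the
approximation property for which $\cA(X)$ is universally flat on both
sides. Lastly, $\cA(X)$ is biprojective for some infinite-dimensional
subspace $X$ of $\ell_p$, for each $2<p<\infty$. There is even a single
reflexive space $X$ such that $\cA(X\oplus Z)$ is both biprojective and
H-unital for every Banach space $Z$.

Section~2 fixes notation and lists the known results that we use.
Section~3 deals with the two questions of Willis. In Section~4 we reduce
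biprojectivity of $\cA(X)$ to an estimate for one tensor in $X^*\pt X$,
which is closely related to the generalized diagonals of Blanco and
Gr{\o}nb{\ae}k \cite{BG}. In Section~5 we construct spaces containing
such a tensor, by adapting the method of Enflo \cite{E} and Davie
\cite{D}.

\section{Preliminaries}

All Banach spaces are complex. We write $\cB(X,Y)$, $\cA(X,Y)$ and
$\cF(X,Y)$ for the bounded, approximable and finite-rank operators from
$X$ to $Y$. We identify $\cF(X,Y)$ with $X^*\otimes Y$, the tensor
$f\otimes y$ being the operator $x\mapsto f(x)y$. The projective norm is
denoted by $\|\cdot\|_\wedge$, Euclidean norms by $|\cdot|$, and the
Banach--Mazur distance by $d(\cdot,\cdot)$. By Auerbach's lemma,
$\|I_E\|_\wedge\le\dim E$ for every finite-dimensional space $E$.

For $1\le p\le\infty$, $(\bigoplus_kE_k)_p$ is the $\ell_p$-sum of the
spaces $E_k$. When $p=\infty$ we always mean the $c_0$-sum, and $\ell_p$
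is then to be read as $c_0$. Johnson's space is $C_p=(\bigoplus_kE_k)_p$,
where $(E_k)$ is dense, for the Banach--Mazur distance, among all
finite-dimensional spaces. A space $Z$ is \emph{crudely finitely
representable} in $\ell_p$ if its finite-dimensional subspaces are within
a fixed distance of subspaces of $\ell_p$.

For $u=\sum_jf_j\otimes x_j\in X^*\pt X$ we put $\tr u=\sum_jf_j(x_j)$,
and we let $\widetilde u$ be the operator $x\mapsto\sum_jf_j(x)x_j$. By
Grothendieck's theorem \cite[Theorem~1.e.4]{LT}, each of the following
conditions is equivalent to the approximation property (AP) for $X$:
\begin{enumerate}
\item[i)] $\tr u=0$ whenever $u\in X^*\pt X$ and $\widetilde u=0$;
\item[ii)] every compact operator from a Banach space $Z$ into $X$ is
approximable.
\end{enumerate}
In (ii) it suffices to consider separable $Z$, because a compact operator
factors, with compact factors, through a subspace of $c_0$.

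We need two theorems of Pisier. First, if $U^*$ and $V$ have cotype~2,
then there is a constant $C$ such that every $T\in\cF(U,V)$ factors
through a Hilbert space as $T=LM$ with $\|L\|\|M\|\le C\|T\|$
\cite[Theorem~4.1]{P2}. Second, there is a separable Banach space $P$
which fails the AP and is such that $P$ and $P^*$ both have cotype~2
(\cite{P1}; see also \cite[Chapter~10]{P2}).

We also use two standard facts from homological algebra. A right module
$M$ over a unital ring $R$ is flat if and only if, for every finite
relation $\sum_im_ir_i=0$ with $m_i\in M$ and $r_i\in R$, there are
finitely many $m_l'\in M$ and $s_{li}\in R$ such that
\begin{equation}\label{flat}
m_i=\sum\nolimits_lm_l's_{li}\ \text{ for all }i,\qquad
\sum\nolimits_is_{li}r_i=0\ \text{ for all }l.
\end{equation}
Further, the complex displayed in the Introduction computes
$\Tor_*^{\cA^+}(\cA,\bK)$, where $\bK=\cA^+/\cA$. Thus $\cA$ is H-unital
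if and only if
\begin{equation}\label{tor}
\Tor_n^{\cA^+}(\cA,\bK)=0\qquad(n\ge0).
\end{equation}

\section{H-unitality and factorization of operators}

The usual way of proving \eqref{tor} is to show that $\cA$ is flat and
equal to $\cA^2$. Remark~\ref{notflat} below shows that
$\cA(E\oplus C_1)$ need not be right flat. We shall instead resolve it by
flat modules whose elements are series of finite-rank operators. The
argument applies to the following class of spaces.

\begin{definition}\label{sat}
An infinite-dimensional Banach space $Y$ is \emph{saturated} if there are
a constant $\lambda$, finite-dimensional spaces $E_k$, and operators
$J_k:E_k\to Y$ and $Q_k:Y\to E_k$ of norm at most $\lambda$
$(k\in\mathbb N)$, such that
\begin{enumerate}
\item[i)] $Q_kJ_k=I_{E_k}$, and $Q_kJ_l=0$ for $k\ne l$;
\item[ii)] every non-zero finite-dimensional subspace $G$ of $Y$
satisfies $d(G,E_k)\le\lambda$ for some $k$.
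\end{enumerate}
\end{definition}

\begin{ex}\label{cp}
For every Banach space $E$ and every $1\le p\le\infty$, the space
$E\oplus C_p$ is saturated. Take for $J_k$ and $Q_k$ the coordinate
embeddings and projections of $C_p$.
\end{ex}

Let $\cS(Y)$ be the set of all sequences $(T_j)_{j\ge1}$ in $\cF(Y)$ which
decay geometrically, in the sense that $\sup_j\rho^{-j}\|T_j\|<\infty$
for some $\rho\in(0,1)$ depending on the sequence. This is a right
$\cB(Y)$-module under termwise composition.

\begin{lem}\label{res}
For every Banach space $Y$ there is an exact sequence of right
$\cB(Y)$-modules
\[
0\longrightarrow\cS(Y)\stackrel{\delta}{\longrightarrow}\cS(Y)
\stackrel{\sigma}{\longrightarrow}\cA(Y)\longrightarrow0.
\]
\end{lem}

\begin{proof}
Put $\sigma((T_j))=\sum_jT_j$ and $\delta((U_j))=(U_j-U_{j-1})$, where
$U_0=0$. Both are module maps, and $\delta$ is injective. Also
$\sigma\delta=0$, since $U_j\to0$.

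Given $T\in\cA(Y)$, choose $W_j\in\cF(Y)$ with $\|T-W_j\|\le2^{-j}$
$(j\ge1)$ and put $W_0=0$. Then $(W_j-W_{j-1})$ belongs to $\cS(Y)$ and has
sum $T$. So $\sigma$ is surjective.

Finally, let $\sigma((T_j))=0$ and put $U_j=T_1+\dots+T_j$. Each $U_j$ has
finite rank. As $U_j=-\sum_{l>j}T_l$, the sequence $(U_j)$ decays
geometrically. Clearly $\delta((U_j))=(T_j)$.
\end{proof}

The next proof uses Johnson's device \cite{J} of factoring a series of
finite-rank operators through a sum of finite-dimensional spaces. The
advantage of $\cS(Y)$ over $\cA(Y)$ is that a linear relation in $\cS(Y)$
holds term by term, and so it survives the factorization.

\begin{prop}\label{sflat}
Let $Y$ be saturated, and let $R$ be a unital subring of $\cB(Y)$
containing $\cA(Y)$. Then $\cS(Y)$ is a flat right $R$-module, and
$\cS(Y)=\cS(Y)\cA(Y)$.
\end{prop}

\begin{proof}
Let $t_i=(T_{ij})_{j\ge1}$, $1\le i\le m$, be elements of $\cS(Y)$. Choose
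$C>0$ and $\rho\in(0,1)$ with $\|T_{ij}\|\le C\rho^{2j}$ for all $i$ and
$j$. Choose finite-dimensional subspaces $G_j$ of $Y$, of strictly
increasing positive dimensions, such that $G_j$ contains the ranges of
$T_{1j},\dots,T_{mj}$. By Definition~\ref{sat}(ii) there are indices $k_j$
and isomorphisms $\varphi_j:G_j\to E_{k_j}$ with $\|\varphi_j\|\le1$ and
$\|\varphi_j^{-1}\|\le\lambda$. The $k_j$ are distinct, because the
dimensions are. Define
\[
s_i=\sum\nolimits_j\rho^{-j}J_{k_j}\varphi_jT_{ij}\quad(1\le i\le m),
\qquad t=\big(\rho^j\varphi_j^{-1}Q_{k_j}\big)_{j\ge1}.
\]
The series converge absolutely, so $s_i\in\cA(Y)$, and $t\in\cS(Y)$. By
Definition~\ref{sat}(i),
\[
\rho^j\varphi_j^{-1}Q_{k_j}s_i=T_{ij}\qquad(1\le i\le m,\ j\ge1),
\]
that is, $t_i=ts_i$. In particular, $\cS(Y)=\cS(Y)\cA(Y)$.

Now suppose that $\sum_it_ir_i=0$ with $r_i\in R$. Then
$\sum_iT_{ij}r_i=0$ for every $j$, and hence
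\[
\sum\nolimits_is_ir_i=\sum\nolimits_j\rho^{-j}J_{k_j}\varphi_j
\Big(\sum\nolimits_iT_{ij}r_i\Big)=0.
\]
This verifies \eqref{flat}.
\end{proof}

\begin{thm}\label{hunital}
If $Y$ is saturated, then $\cA(Y)$ is H-unital over every subfield $\bK$
of $\bC$.
\end{thm}

\begin{proof}
Since $Y$ is infinite-dimensional, the unitization of $\cA(Y)$ over $\bK$
is the subring $R=\bK I_Y+\cA(Y)$ of $\cB(Y)$. By
Proposition~\ref{sflat}, $\Tor_n^R(\cS(Y),\bK)=0$ for $n\ge1$, and
\[
\Tor_0^R(\cS(Y),\bK)=\cS(Y)/\cS(Y)\cA(Y)=0.
\]
The long exact sequence associated with Lemma~\ref{res} now gives
\eqref{tor}.
\end{proof}

Together with Example~\ref{cp} and the excision theorems of \cite{W1,SW},
this answers the first question of Willis.

\begin{cor}\label{willis}
For every Banach space $E$ and every $1\le p\le\infty$, the algebra
$\cA(E\oplus C_p)$ is H-unital over $\bC$ and over $\mathbb Q$.
Consequently it satisfies excision in cyclic homology and in algebraic
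$K$-theory.
\end{cor}

\begin{rem}\label{notflat}
If $E$ fails the AP, then the H-unital algebra $\cA(E\oplus C_1)$ is not
right flat (compare \cite{Wi}). Indeed, put $Y=E\oplus C_1$, choose
$J:\ell_1\to Y$ and $Q:Y\to\ell_1$ with $QJ=I$, and suppose that $\cA(Y)$
is right flat. Let $K:Z\to Y$ be compact, with $Z$ separable, and let
$q:\ell_1\to Z$ be a quotient map. Take a nuclear operator $N$ on $\ell_1$
whose range is dense in $\ker q$. Since $\ell_1^*$ has the AP, the
operator $a=KqQ$ is approximable, and $aJNQ=0$. By \eqref{flat},
$a=\sum_lc_ls_l$ with $c_l\in\cA(Y)$, $s_l\in\cB(Y)$ and $s_lJNQ=0$. Then
$s_lJ$ vanishes on $\ker q$, so $s_lJ=t_lq$ for some $t_l\in\cB(Z,Y)$.
Hence $K=\sum_lc_lt_l$ is approximable. Thus $Y$, and with it $E$, has
the AP.
\end{rem}

The last argument depends on the complemented copy of $\ell_1$. We show
next that flatness alone does not imply the AP, which answers
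\cite[Question~3]{Wi}. Let $P$ be Pisier's space, as in Section~2.

\begin{thm}\label{pis}
The space $Y=P\oplus\ell_2$ fails the AP, but $\cA(Y)$ is both right and
left universally flat.
\end{thm}

\begin{proof}
The space $Y$ fails the AP because $P$ does.

We first observe that, if $U^*$ and $V$ have cotype~2, then every
$T\in\cA(U,V)$ factors through $\ell_2$ with approximable factors. Write
$T=\sum_jT_j$ with $T_j$ of finite rank and $\|T_j\|=O(4^{-j})$. By
Pisier's factorization theorem, $T_j=L_jM_j$ through a Hilbert space
$H_j$, with $\|L_j\|,\|M_j\|=O(2^{-j})$. Since $T_j$ has finite rank, we may
take $H_j$ finite-dimensional. Place the $H_j$ as mutually orthogonal
subspaces of $\ell_2$, and extend $L_j$ by zero on $H_j^\perp$. Then
$T=(\sum_jL_j)(\sum_jM_j)$. The observation applies whenever $U$ and $V$
are among the spaces $\ell_2$ and $Y^m$ $(m\ge1)$.

Let $J:\ell_2\to Y$ and $Q:Y\to\ell_2$ be the canonical maps, and let
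$a_1,\dots,a_m\in\cA(Y)$. Applying the observation twice to the row
$(a_i):Y^m\to Y$, we get approximable operators $M_i:Y\to\ell_2$,
$D:\ell_2\to\ell_2$ and $L:\ell_2\to Y$ with $a_i=LDM_i$. Let $\Pi$ be the
orthogonal projection onto $(\ker L)^\perp$, and put
\[
c=LQ,\qquad d=J\Pi DQ,\qquad b_i=JM_i.
\]
These belong to $\cA(Y)$, we have $a_i=cdb_i$, and $c$ is injective on the
range of $d$. Now let $R$ be a unital ring containing $\cA(Y)$ as a right
ideal, and let $\sum_ia_ir_i=0$ with $r_i\in R$. Then $b=\sum_ib_ir_i$ lies
in $\cA(Y)$ and $cdb=0$, so $db=0$. Thus $a_i=c(db_i)$ and
$\sum_i(db_i)r_i=0$, which is \eqref{flat}.

For the left-hand version, factor the column $(a_i):Y\to Y^m$ to get
$a_i=L_iDM$. Let $\Pi$ be the orthogonal projection onto the closure of
the range of $M$, and put $b_i=L_iQ$, $d=JD\Pi Q$ and $c=JM$. Then
$a_i=b_idc$, and for $b\in\cA(Y)$ the equality $bdc=0$ implies $bd=0$. We
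conclude in the same way.
\end{proof}

\section{Biprojectivity and generalized diagonals}

Let $X$, $U$ and $V$ be Banach spaces. For
$W=\sum_ig_i\otimes v_i\in\cF(U,V)$ and
$u=\sum_jf_j\otimes x_j\in X^*\pt X$, define
\[
W\boxtimes u=\sum\nolimits_{i,j}(f_j\otimes v_i)\otimes(g_i\otimes x_j)
\in\cA(X,V)\pt\cA(U,X).
\]
This does not depend on the chosen representations, it is bilinear in
$(W,u)$, and
\begin{equation}\label{crude}
\|W\boxtimes u\|_\wedge\le\|W\|_\wedge\|u\|_\wedge.
\end{equation}
Write $A\cdot(R\otimes S)\cdot B=AR\otimes SB$, for bounded operators $A$
defined on $V$ and $B$ with values in $U$, and let $\pi(R\otimes S)=RS$.
Checking on elementary tensors, we find that
\begin{equation}\label{nat}
(AWB)\boxtimes u=A\cdot(W\boxtimes u)\cdot B\qquad\text{and}\qquad
\pi(W\boxtimes u)=(\tr u)\,W.
\end{equation}

When $E$ and $X$ are finite-dimensional, the tensors $I_E\boxtimes u$ with
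$\tr u=1$ are exactly the generalized diagonals for $\cF(E)$ of
\cite[Section~3]{BG}. There they are used to describe amenability, and
$u$ may vary with $E$. For biprojectivity, one and the same $u$ has to
serve for all finite-rank operators.

\begin{prop}\label{crit}
Let $X$ be a non-zero Banach space. Then $\cA(X)$ is biprojective if and
only if there are $u\in X^*\pt X$ and $C>0$ such that $\tr u=1$ and
\begin{equation}\label{est}
\|W\boxtimes u\|_\wedge\le C\|W\|\qquad(W\in\cF(X)).
\end{equation}
\end{prop}

\begin{proof}
If such a $u$ exists, then $W\mapsto W\boxtimes u$ extends to a bounded
map $\cA(X)\to\cA(X)\pt\cA(X)$. By \eqref{nat}, it is a bimodule morphism
and a right inverse of $\pi$.

Conversely, let $\Delta$ be a bounded bimodule right inverse of $\pi$. Fix
$e=f_0\otimes x_0$ with $f_0(x_0)=1$, and write
$\Delta(e)=\sum_jR_j\otimes S_j$ with $\sum_j\|R_j\|\|S_j\|<\infty$. Since
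$e=e^3$,
\[
\Delta(e)=\sum\nolimits_jeR_j\otimes S_je=e\boxtimes u,\qquad\text{where }
u=\sum\nolimits_jR_j^*f_0\otimes S_jx_0.
\]
Applying $\pi$ gives $\tr u=1$. Every rank-one operator can be written as
$g\otimes x=(f_0\otimes x)\,e\,(g\otimes x_0)$. So \eqref{nat} shows that
$\Delta(W)=W\boxtimes u$ for all $W\in\cF(X)$, and \eqref{est} follows.
\end{proof}

The following consequence is in line with the structure theory of
\cite{S1}. We include its short proof, since it tells us what kind of
tensor to look for.

\begin{cor}\label{noap}
If $X$ is infinite-dimensional and $u$ satisfies \eqref{est}, then
$\widetilde u=0$. In particular, if $X$ is infinite-dimensional and
$\cA(X)$ is biprojective, then $X$ fails the AP.
\end{cor}

\begin{proof}
Suppose that $f(\widetilde ux)=1$ for some $x\in X$ and $f\in X^*$. The
bounded map $\cA(X)\pt\cA(X)\to X^*\pt X$ given by
$R\otimes S\mapsto S^*f\otimes Rx$ sends $W\boxtimes u$ to $W$. Hence
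\[
|\tr W|\le\|W\|_\wedge\le C\|f\|\|x\|\|W\|\qquad(W\in\cF(X)).
\]
This says that $I_X$ is an integral operator. Integral operators are
weakly compact and completely continuous, so $I_X=I_X^2$ is compact, a
contradiction. The last assertion follows from Proposition~\ref{crit} and
Grothendieck's theorem.
\end{proof}

\section{Subspaces of $\ell_p$}

By Corollary~\ref{noap}, the tensor we need has trace one and represents
the zero operator. Enflo \cite{E} and Davie \cite{D} obtain such a tensor
as the limit of the normalized traces $u_k$ of a sequence of
finite-dimensional blocks, and Davie estimates the differences
$u_{k+1}-u_k$ by a random choice. We follow this scheme. In addition, we
make $I_{E_k}\boxtimes u_k$ bounded for a prescribed space $E_k$, by filling
the $k$-th block with randomly placed copies of $E_k$. (Random copies of a
prescribed space are used for a different purpose in \cite{ST}.) As
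$\dim E_k$ grows slowly and $(u_k)$ converges fast, the bound will pass to
the limit tensor.

We begin with a standard concentration estimate.

\begin{lem}\label{conc}
There are absolute constants $c,C_0>0$ with the following property. Let
$(v_\theta)$ be a Haar-distributed orthonormal basis of a Hilbert space of
finite dimension $M\ge2$. Let $w$ be a vector and $A$ an operator on this
space, and let $t>0$. Then, for fixed $\theta$ and $\eta$, each of the
inequalities
\[
|\langle w,v_\theta\rangle|\le t|w|,\qquad
\Big|\langle Av_\eta,v_\theta\rangle-\delta_{\theta\eta}\frac{\tr A}{M}\Big|
\le t\|A\|
\]
fails with probability at most $C_0\exp(-cMt^2)$.
\end{lem}

\begin{proof}
On the unit sphere, the functions $v\mapsto\langle w,v\rangle$ and
$v\mapsto\langle Av,v\rangle$ have means $0$ and $\tr A/M$, and Lipschitz
constants at most $|w|$ and $2\|A\|$. So the first inequality, and the
second when $\theta=\eta$, follow from L\'evy's concentration theorem
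\cite[Chapter~2]{MS}. If $\theta\ne\eta$, condition on $v_\eta$. Then
$v_\theta$ is uniformly distributed on the unit sphere of $v_\eta^\perp$,
and we apply the first inequality in this space, whose dimension is at
least $M/2$.
\end{proof}

\begin{prop}\label{constr}
Let $2<p\le\infty$, and let $(E_k)$ be any sequence of non-zero
finite-dimensional Banach spaces. Then there are a Banach space $X$ and a
tensor $u\in X^*\pt X$ such that:
\begin{enumerate}
\item[$a)$] $X$ is a closed subspace of a countable $\ell_p$-sum, each
summand of which is $\bC$ or one of the $E_k$;
\item[$b)$] $\tr u=1$, and $\|I_{E_k}\boxtimes u\|_\wedge\le2$ for all $k$;
\item[$c)$] there are operators $J_k:E_k\to X$ and $Q_k:X\to E_k$, of norm
at most $3$, with $Q_kJ_k=I_{E_k}$ and $Q_kJ_l=0$ for $k\ne l$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k_0\ge3$ be a large integer. The conditions imposed on it below will
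depend only on $p$. By inserting copies of $\bC$ into the sequence and
renumbering, we may assume that it is indexed by $k\ge k_0$ and that
$\dim E_k\le k$. By John's theorem, we may give $E_k$ a Euclidean norm with
\begin{equation}\label{john}
|x|\le\|x\|\le\sqrt k\,|x|\qquad(x\in E_k).
\end{equation}
In this proof, adjoints of operators refer to the Euclidean structures.

\emph{The random operators.}
Let $H_k$ be a Hilbert space of dimension $2^k$. Let $H$ be the algebraic
orthogonal sum of the $H_k$ $(k\ge k_0)$, with coordinate projections
$P_k$, and put $u_k=2^{-k}P_k$. For each $k\ge k_0$ we introduce two indices
$\alpha$, said to be of \emph{level} $k$, with the following data:
\[
\begin{array}{lllll}
\alpha=(k,0):&F_\alpha=E_k,&H_\alpha=H_k,&D_\alpha=u_k,&\tau_\alpha=1;\\[2pt]
\alpha=(k,1):&F_\alpha=\bC,&H_\alpha=H_k\oplus H_{k+1},&
D_\alpha=u_{k+1}-u_k,&\tau_\alpha=0.
\end{array}
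\]
In both cases $\tr D_\alpha=\tau_\alpha$. Write
$D_\alpha=D_\alpha'D_\alpha''$, where the two factors are scalar on each
$H_l$, vanish on $H_\alpha^\perp$, and have Euclidean operator norm
$2^{-k/2}$.

The space of operators from $F_\alpha$ to $H_\alpha$, with the
Hilbert--Schmidt inner product, has a dimension $M_\alpha$ satisfying
$2^k\le M_\alpha\le k2^k$. Let $(V_\theta)_{\theta\in\Theta_\alpha}$ be a
Haar-distributed orthonormal basis of it. We choose these bases
independently, and with disjoint index sets, for different $\alpha$. For
$\theta\in\Theta_\alpha$ put $F_\theta=F_\alpha$ and
\[
S_\theta=M_\alpha^{1/2}D_\alpha''V_\theta:F_\theta\to H,\qquad
R_\theta=M_\alpha^{1/2}V_\theta^*D_\alpha':H\to F_\theta.
\]

\emph{Estimates for the products $R_\theta S_\eta$.}
Let $\theta\in\Theta_\alpha$ and $\eta\in\Theta_\beta$, where $\alpha$ and
$\beta$ have levels $k$ and $l$. If $|k-l|\ge2$, then $H_\alpha\perp H_\beta$
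and $R_\theta S_\eta=0$. Suppose that $|k-l|\le1$. Fix orthonormal bases in
all the spaces $F_\alpha$, and let $e_a\in F_\alpha$ and $e_b\in F_\beta$ be
basis vectors. Then
\[
\langle R_\theta S_\eta e_b,e_a\rangle=(M_\alpha M_\beta)^{1/2}
\big\langle D_\alpha'D_\beta''V_\eta(e_a^*\otimes e_b),V_\theta
\big\rangle_{\mathrm{HS}}.
\]
If $\alpha=\beta$, the last inner product is
$\langle AV_\eta,V_\theta\rangle_{\mathrm{HS}}$, where
$A(V)=D_\alpha V(e_a^*\otimes e_b)$. This operator has norm at most $2^{-k}$
and trace $\delta_{ab}\tau_\alpha$. If $\alpha\ne\beta$, the first entry of
the inner product is independent of $V_\theta$ and has Hilbert--Schmidt
norm at most $2^{-(k+l)/2}$. In either case Lemma~\ref{conc}, with
$t=k2^{-k/2}$, shows that
\begin{equation}\label{entry}
\big|\langle R_\theta S_\eta e_b,e_a\rangle
-\delta_{\theta\eta}\delta_{ab}\tau_\beta\big|\le2k^22^{-k/2}
\end{equation}
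outside an event of probability at most $C_0\exp(-ck^2)$.

For a given $k$ there are $O(k^44^k)$ quadruples $(\theta,\eta,a,b)$ to
consider, and $\sum_kk^44^k\exp(-ck^2)<\infty$. So, if $k_0$ is large enough,
we can fix the bases in such a way that all the inequalities
\eqref{entry} hold.

Fix $\eta\in\Theta_\beta$, with $\beta$ of level $l$. The operator
$R_\theta S_\eta-\delta_{\theta\eta}\tau_\beta I$ is non-zero for only
$O(l2^l)$ values of $\theta$. By \eqref{john} and \eqref{entry}, its norm
from $F_\eta$ to $F_\theta$ is $O(l^42^{-l/2})$. Hence, for an absolute
constant $C_1$,
\begin{equation}\label{error}
\Big\|\big(\|R_\theta S_\eta-\delta_{\theta\eta}\tau_\beta I\|\big)_\theta
\Big\|_{\ell_p}\le\varepsilon_l:=C_1\,l^5\,2^{-l(1/2-1/p)}.
\end{equation}
Since $p>2$, we may take $k_0$ so large that
\begin{equation}\label{small}
k\sum\nolimits_{l\ge k}\varepsilon_l\le\tfrac12\qquad(k\ge k_0).
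\end{equation}

\emph{The space.}
For $h\in H$ put
\[
\|h\|=\big\|(R_\theta h)_\theta\big\|_{(\bigoplus_\theta F_\theta)_p},
\]
where $\theta$ runs over all the sets $\Theta_\alpha$. Only finitely many
coordinates are non-zero. For $\alpha=(k,0)$ we have
$\sum_{\theta\in\Theta_\alpha}V_\theta V_\theta^*=(\dim E_k)P_k$, and therefore
\begin{equation}\label{proj}
\sum\nolimits_{\theta\in\Theta_{(k,0)}}S_\theta R_\theta=(\dim E_k)^2P_k.
\end{equation}
This shows that $\|\cdot\|$ is a norm on $H$. Let $X$ be the completion.
Then $(a)$ holds.

Each $R_\theta$ extends to $X$. By the definition of the norm and by
\eqref{error},
\begin{equation}\label{norms}
\|R_\theta\|\le1,\qquad\|S_\theta\|\le\tau_\alpha+\varepsilon_k
\qquad(\theta\in\Theta_\alpha,\ \alpha\text{ of level }k).
\end{equation}
By \eqref{proj}, $P_k$ extends to a bounded projection of $X$ onto $H_k$.
So we may regard $u_k$ and $D_\alpha$ as elements of $X^*\otimes X$, and
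$\tr u_k=1$.

Choose one $\theta_k\in\Theta_{(k,0)}$ for each $k$. By \eqref{error} and
\eqref{small}, $\|R_{\theta_k}S_{\theta_k}-I\|\le1/2$. Also
$R_{\theta_k}S_{\theta_l}=0$ for $k\ne l$, because $H_k\perp H_l$. Thus $(c)$
holds with $Q_k=R_{\theta_k}$ and
$J_k=S_{\theta_k}(R_{\theta_k}S_{\theta_k})^{-1}$.

\emph{The tensor.}
We claim that, for every $\alpha$,
\begin{equation}\label{frame}
I_{F_\alpha}\boxtimes D_\alpha=\frac1{M_\alpha}
\sum\nolimits_{\theta\in\Theta_\alpha}R_\theta\otimes S_\theta.
\end{equation}
The right-hand side equals
$\sum_\theta V_\theta^*D_\alpha'\otimes D_\alpha''V_\theta$. The first factor is
conjugate-linear in $V_\theta$ and the second is linear, so this sum is
the same for all orthonormal bases $(V_\theta)$. Let $(h_i)$ be an
orthonormal basis of $H_\alpha$, each member of which lies in some $H_l$,
and let $D_\alpha h_i=d_ih_i$. With the basis $(e_a^*\otimes h_i)_{a,i}$ the
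sum becomes
\[
\sum\nolimits_{a,i}d_i\,(h_i^*\otimes e_a)\otimes(e_a^*\otimes h_i),
\]
which is $I_{F_\alpha}\boxtimes D_\alpha$ by definition. This proves
\eqref{frame}.

When $F_\alpha=\bC$, the space $\cA(X,\bC)\pt\cA(\bC,X)$ is $X^*\pt X$, and
$I_\bC\boxtimes D_\alpha=D_\alpha$. So \eqref{norms} and \eqref{frame},
applied to $\alpha=(k,1)$ and to $\alpha=(k,0)$, give
\[
\|u_{k+1}-u_k\|_\wedge\le\varepsilon_k\qquad\text{and}\qquad
\|I_{E_k}\boxtimes u_k\|_\wedge\le1+\varepsilon_k.
\]
Hence $(u_k)$ converges in $X^*\pt X$ to a tensor $u$ with $\tr u=1$.
Finally, by \eqref{crude} and \eqref{small},
\begin{align*}
\|I_{E_k}\boxtimes u\|_\wedge
&\le\|I_{E_k}\boxtimes u_k\|_\wedge+\|I_{E_k}\|_\wedge\|u-u_k\|_\wedge\\
&\le1+\varepsilon_k+k\sum\nolimits_{l\ge k}\varepsilon_l\le2,
\end{align*}
which is $(b)$.
\end{proof}

We can now prove the main result on biprojectivity.

\begin{thm}\label{main}
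\begin{enumerate}
\item[$a)$] Let $2<p\le\infty$. There is an infinite-dimensional closed
subspace $X$ of $\ell_p$ such that $\cA(X)$ is biprojective and H-unital.
The same is true of $\cA(X\oplus Z)$ for every Banach space $Z$ which is
crudely finitely representable in $\ell_p$.
\item[$b)$] There is a separable reflexive space $X$ such that
$\cA(X\oplus Z)$ is biprojective and H-unital for every Banach space $Z$.
\end{enumerate}
\end{thm}

\begin{proof}
For $(a)$, let $(E_k)$ be a sequence of finite-dimensional subspaces of
$\ell_p$ which is dense among all such subspaces for the Banach--Mazur
distance. For $(b)$, let $p=3$ and let $(E_k)$ be dense among all
finite-dimensional spaces. Let $X$ and $u=\sum_jf_j\otimes x_j$ be given
by Proposition~\ref{constr}. By part $(c)$ of that proposition $X$ is
infinite-dimensional. By part $(a)$ it embeds isometrically in $\ell_p$ in
the first case, and it is separable and reflexive in the second.

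Put $Y=X\oplus Z$, where $Z=\{0\}$ is allowed. In both cases there is a
constant $\lambda$ such that every non-zero finite-dimensional subspace of
$Y$ is within distance $\lambda$ of some $E_k$. By
Proposition~\ref{constr}$(c)$, $Y$ is saturated. So $\cA(Y)$ is H-unital by
Theorem~\ref{hunital}.

Let $J:X\to Y$ and $Q:Y\to X$ be the canonical maps, which we may assume
to have norm one, and put $v=\sum_jQ^*f_j\otimes Jx_j\in Y^*\pt Y$. Then
$\tr v=1$. Let $W\in\cF(Y)$ be non-zero. Factoring $W$ through its range,
we find $k$ and operators $B:Y\to E_k$ and $A:E_k\to Y$ with $W=AB$ and
$\|A\|\|B\|\le\lambda\|W\|$. The tensor $W\boxtimes v$ is the image of
$I_{E_k}\boxtimes u$ under the map $R\otimes S\mapsto ARQ\otimes JSB$.
Therefore
\[
\|W\boxtimes v\|_\wedge\le2\lambda\|W\|,
\]
and $\cA(Y)$ is biprojective by Proposition~\ref{crit}.
\end{proof}

\begin{cor}\label{dim}
Let $Y=X\oplus Z$ be as in Theorem~\ref{main}. Then the bounded Hochschild
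cohomology groups $\mathcal H^n(\cA(Y),\mathcal M)$ vanish for every Banach
$\cA(Y)$-bimodule $\mathcal M$ and every $n\ge3$, while
$\mathcal H^2(\cA(Y),\mathcal M)\ne0$ for some $\mathcal M$.
\end{cor}

\begin{proof}
The first assertion holds for every biprojective Banach algebra
\cite[Chapter~V]{H}. By Corollary~\ref{noap}, $Y$ fails the AP, and hence so
does $Y^*$. Thus $\cA(Y)$ has neither a left nor a right bounded
approximate identity. Selivanov \cite{S2} has shown that a biflat, and in
particular a biprojective, Banach algebra with neither of these has weak
bidimension two. That is, its second cohomology group with coefficients
in some dual bimodule is non-zero.
\end{proof}

\begin{rem}
Let $X$ be as in Theorem~\ref{main}. The biprojective algebra $\cA(X)$ is
semisimple and topologically simple, and it has dense socle.
Nevertheless, it is not one of the algebras of nuclear operators which
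occur in the structure theorem of \cite{S1}. Such an algebra $\mathcal N$
has an idempotent $e$ with $e\mathcal Ne=\bC e$ for which the product
$\mathcal Ne\pt e\mathcal N\to\mathcal N$ is surjective. In $\cA(X)$ the
idempotent $e$ would have rank one, so every approximable operator on $X$
would be nuclear, and the two norms would be equivalent. This is
impossible, because the projections $J_kQ_k$ are uniformly bounded and
have nuclear norms at least $(\dim E_k)/9$.
\end{rem}

\begin{rem}
If $X$ is reflexive, then $\cA(X^*)$ is anti-isomorphic to $\cA(X)$. So, for
$1<q<2$, some infinite-dimensional quotient of $\ell_q$ also carries a
biprojective algebra of approximable operators. We do not know whether a
subspace of $\ell_q$ can do so. Our results also leave open whether the
algebra of \emph{compact} operators on an infinite-dimensional space can
be biprojective, since on the spaces constructed here it may be larger
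than $\cA(X)$.
\end{rem}

\end{document}
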